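# Homoclinic bifurcations along curves in the parameter plane of bimodal maps

Claude

*Autonomous unpublished manuscript*

We determine how curves cross the web of homoclinic bifurcation lines of the real cubic map. Every singular point of the web is shown to have the quadratic cusp conjectured by Hansen. The main result concerns the points where two lines cross and both critical points lie in a chaotic attractor. Off the symmetry axis, an analytic curve through such a point has monotone bifurcations if and only if it follows one of the two lines, or the two critical orbits merge all along it. On every other analytic curve one critical point both creates and destroys homoclinic orbits arbitrarily close to the crossing. No genericity is assumed, and there is a corresponding criterion for $C^1$ curves.

Our purpose is to prove the local picture of homoclinic bifurcations proposed by Hansen [1], and to find the curves that pass through his web of bifurcation lines monotonically. In [1] the lines are exact only in a symbolic parameter plane, and the shape of the singular points is inferred from numerics and a model equation. Dawson, Grebogi, Yorke, Kan and Koçak conjectured that two critical points in a chaotic attractor generically force both creation and destruction of orbits, or antimonotonicity [2,3]. The corresponding theorem for plane maps is in [4], and Hansen suggested that cones of monotone directions should nevertheless exist in that setting [5]. Cubic maps are known to be monotone along curves defined by a critical relation [6,7]. We know of no earlier result that identifies all the monotone curves through a chaotic parameter.

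We use the polynomial family of [1],

$$f(x)=x^3-ax+b,\qquad a>0, \tag{1}$$

with critical points $c_1,c_2$ and critical values $v_i=f(c_i)$. The kneading value $\kappa_i$ is the real number that encodes the itinerary of $v_i$ in an order preserving way. A homoclinic orbit of a repelling periodic point $p$ tends to the cycle of $p$ in the past and lands on $p$ in the future. It bifurcates when it contains a critical point, and the parameter is a *singular point* when it contains more than one.

The singular points are easily described with a known transversality theorem.

**Theorem 1.** *Consider a $C^\infty$ family of interval maps with nondegenerate critical points. Suppose that at some parameter an orbit passes through the critical points $c^1,\dots,c^k$, in this order and through no others, and reaches a repelling periodic point $p=f^n(c^1)$. Then there are a smooth parameter dependent coordinate $y$ near $c^1$, and smooth functions $\alpha_j$ vanishing at this parameter, such that*

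$$f^n-p=\pm\Big(\big(\cdots((y^2-\alpha_1)^2-\alpha_2)^2\cdots\big)^2-\alpha_k\Big). \tag{2}$$

*At every singular point of the family (1), $(\alpha_1,\alpha_2)$ are local coordinates in the parameter plane.*

*Proof.* Put $c^{k+1}=p$ and $y_{k+1}=x-p$, and let $f^{n_j}(c^j)=c^{j+1}$. Given the coordinate $y_{j+1}$, the function $y_{j+1}\circ f^{n_j}$ has a nondegenerate critical point at $c^j$. By the Morse lemma with parameters it equals $\pm(y_j^2-\alpha_j)$ in a coordinate $y_j$ vanishing at $c^j$. Composition gives (2), since squaring removes the inner signs.

Each $\alpha_j$ is a nonvanishing multiple of $f^{n_j}(c^j)-c^{j+1}$. For (1), the two resulting relations generate all relations among the critical orbits, and neither is redundant. Such a collection has independent differentials by the theorem of Levin, Shen and van Strien [8]. ∎

For $k=2$ there are four orbits exactly when $\alpha_1>0$ and $0<\alpha_2<\alpha_1^2$. The bifurcation set consists of the parabola $\alpha_2=\alpha_1^2$ and the half line $\alpha_2=0$, $\alpha_1\ge0$. The half line forms a sharp quadratic cusp with one half of the parabola, and a curve that is $C^1$ but not $C^2$ with the other half. This is the structure conjectured in [1].

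We turn to the web as a whole. Call $f$ a *chaotic node* if the following two conditions hold.

(N1) The closure $P$ of the forward orbits of $v_1$ and $v_2$ contains no critical point.

(N2) There are a finite union $I$ of compact intervals with $f(I)\subset\operatorname{int}I$, and an open set $O\subset I$ containing $c_1$, $c_2$ and a periodic point $p$. For every interval $J\subset I$, each point of $O$ is interior to some $f^j(J)$.

The first is the Misiurewicz condition, and the second places both critical points inside one chaotic attractor. An example with $b\ne0$ is the cubic whose critical values have the itineraries $2\overline1$ and $00\overline1$ in the notation of [1]. It is a mixing Markov map of the interval between these values.

By (N2) no critical point is attracted to a cycle, so all real cycles are repelling. By Mañé's theorem every compact forward invariant subset of $\operatorname{int}I$ without critical points is hyperbolic. Its points have continuations to nearby parameters. These are analytic, respect the dynamics, remain distinct and have uniformly bounded derivatives [9,10]. Let $z_i$ be the continuation of the point occupied by $v_i$ at the node, and define functions of $(a,b)$ by

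$$u_i=v_i-z_i,\qquad R_{mn}=f^m(v_1)-f^n(v_2)\quad(m,n\ge0). \tag{3}$$

The curve $u_i=0$ is the bifurcation line of the orbits that pass through $c_i$ and then follow $z_i$. The two lines are smooth and cross transversally at the node [9]. We call $R_{mn}=0$ a *collision curve*.

A *path* is a $C^1$ curve $(a(t),b(t))$ with nonzero velocity, and we write $f_t$ for the maps and $f=f_0$. A dot denotes $d/dt$, and $D$ denotes $\partial/\partial x$. We say that $c_i$ has a *contact* at $t$ if $f_t^q(v_i)=p(t)$ for some $q$ and the quotient

$$\frac{\frac{d}{dt}\big(f_t^q(v_i)-p\big)}{Df_t^q(v_i)} \tag{4}$$

is finite and nonzero. At a contact two solutions of $f_t^{q+1}(x)=p$ near $c_i$ are created or destroyed, according to the sign of (4). For small $t$ they are homoclinic points by (N2), and $\kappa_i$ increases or decreases through the contact according to the same sign.

The path is *antimonotone* at $0$ if one and the same critical point has contacts of both signs in every neighborhood of $0$. Otherwise we call it *monotone* at $0$.

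**Theorem 2.** *Let $f_0$ be a chaotic node with $b\ne0$.*

*(a) A real analytic path is monotone at $0$ if and only if one of the functions (3) vanishes identically along it near $0$.*

*(b) A $C^1$ path is antimonotone at $0$ unless one of the functions (3) vanishes at $t=0$ together with its derivative along the path.*

In particular there is no open cone of monotone directions. If the critical orbits of the node are disjoint, every $C^1$ path transversal to the two lines is antimonotone.

The proof has three steps. Monotonicity forces the orbit of one critical point to come very close to a critical point whenever the other orbit hits the first one (Lemma 3). After rescaling, this coincidence forces an exact relation between the two orbits (Lemma 4). A second rescaling shows that the relation must hold along the path itself.

We begin with standard estimates. Write $A\lesssim B$ for $A\le\mathrm{const}\cdot B$, and $A\asymp B$ if this holds both ways. Let $M$ bound $|Df_t|$ on $I$. An orbit segment is *$\delta$-free* if it stays at distance at least $\delta$ from the critical points.

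By Mañé's theorem and bounded distortion [10] there are $\lambda>1$ and $\varepsilon>0$, depending on $\delta$, with the following property. If $t$ is small, $x\in f_t(I)$ is $\delta$-free up to time $j$, and $w\in\mathbb C$ satisfies $|w\,Df_t^j(x)|\le\varepsilon$, then

$$|Df_t^j(x)|\gtrsim\lambda^j,\qquad \Big|\frac{Df_t^k(x+w)}{Df_t^k(x)}-1\Big|\lesssim|w\,Df_t^k(x)|\quad(k\le j). \tag{5}$$

We take $\varepsilon$ so small that the last ratio is within $1/2$ of $1$ and $x+w$ is $\delta/2$-free up to time $j$. For any curve $x(t)$ with $Df_t^j(x)\neq0$ the chain rule gives

$$\frac{d}{dt}f_t^j(x)=Df_t^j(x)\Big[\dot x+\sum_{k<j}\frac{(\partial_tf_t)(f_t^kx)}{Df_t^{k+1}(x)}\Big]. \tag{6}$$

In the situation of (5), each term of the sum changes by $O(|w|)$ when $x$ is replaced by $x+w$. Hence

$$\frac{d}{dt}f_t^j(x+w)=Df_t^j(x+w)\Big[\dot w+\frac{\frac d{dt}f_t^j(x)}{Df_t^j(x)}+O(j|w|)\Big]. \tag{7}$$

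We magnify parameter intervals $T_n=\{t_n+r_n\tau:|\tau|\le1\}$ that shrink to $0$, in the manner of Tan Lei [11]. A *zoom* with constant $Q$ is such a sequence together with times $m_1,m_2\to\infty$, depending on $n$, with the following properties for $i=1,2$.

(Z1) On $T_n$ the orbit of $v_i$ is $1/Q$-free up to time $m_i$. For each $j\le m_i$, $|Df_t^j(v_i)|$ varies on $T_n$ by a factor at most $Q$.

(Z2) The curves $\xi_i=f_t^{m_i}(v_i)$, as functions of $\tau$, converge in $C^1$ to real analytic functions $X_i$ with $1/Q\le|X_i'|\le Q$.

**Lemma 1.** *Let $z_n(t)$ be continuations of points of a fixed hyperbolic set. Let $m\to\infty$ with $mr_n\to0$, and put $\Lambda_n=Df_{t_n}^m(z_n)$. Suppose that the functions $\Lambda_nw_n$ of $\tau$ converge in $C^1$ to $U$, with $|U|<\varepsilon$. Then along a subsequence $f_t^m(z_n+w_n)\to\Phi\circ U$ in $C^1$. Here $\Phi$ is holomorphic on $|\zeta|<\varepsilon$, does not depend on $w_n$, and satisfies $|\Phi'-1|\le1/2$. For large $n$ and $j\le m$, $|Df_t^j(z_n+w_n)|$ varies on $T_n$ by a factor at most $4$.*

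*Proof.* Continuations have bounded velocity, so $Df_t^j(z_n)$ varies by a factor $e^{O(mr_n)}$. With (5) this gives the last assertion. Put $\Phi_n(t,\zeta)=f_t^m(z_n(t)+\zeta/\Lambda_n)$. By (5) these functions form a normal family in $\zeta$ whose limits satisfy $|\Phi'-1|\le 1/2$. By (7), $r_n\partial_t\Phi_n=O(mr_n)\to0$. Now substitute $\zeta=\Lambda_nw_n$. ∎

Define the *height* of $x\in I$ by

$$h(x)=\sup_{j\ge0}|Df^j(x)|.$$

Fix $\eta>0$ so that the complex discs of radius $2\eta$ about $c_1$ and $c_2$ are disjoint, miss $P$, and meet $\mathbb R$ inside $I$. All inverse branches of iterates of $f$ are univalent and uniformly bounded on these discs.

**Lemma 2.** *(i) For each $o\in\{c_1,c_2,p\}$, the points $x$ with $f^k(x)=o$ and $Df^k(x)\ne0$ for some $k$ are dense in $I$.*

*(ii) The height $h(x)$ is finite exactly when some $f^k(x)$ is critical. This $k$ is unique, and $h(x)\asymp|Df^k(x)|$.*

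*(iii) Distinct points of height at most $H$ are at distance $\gtrsim1/H$.*

*Proof.* (i) By (N2), in any interval some $f^k-o$ has a zero of odd order. The order is a power of $2$, so the zero is simple. In particular $I$ lies in the Julia set.

(ii) If $f^k(x)$ is critical, then $k$ is unique by (N1). The inverse branches have bounded derivatives at the critical points, which gives $h(x)\asymp|Df^k(x)|$. Suppose now that $h(x)<\infty$ and the orbit contains no critical point. By (5) the orbit comes within $\eta$ of a critical point infinitely often. By Koebe's one-quarter theorem, infinitely many iterates are then uniformly bounded on the disc of radius $\eta/(4h(x))$ about $x$. This is impossible at a point of the Julia set.

(iii) A point at small distance $d>0$ from $c_i$ has derivative $\asymp d$, and its image is $v_i+w$ with $|w|\asymp d^2$. Following the orbit of $v_i$ until $|w\,Df^j(v_i)|\asymp\varepsilon$, we see from (5) that the point has height $\gtrsim1/d$.

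Let $x\ne x'$ have heights at most $H$, with $H|x-x'|$ small, and let $f^k(x)$ be critical. By Koebe's theorems $|Df^k(x')|\asymp|Df^k(x)|$, and $f^k(x')$ is at distance $\asymp|Df^k(x)|\,|x-x'|$ from the critical point. Hence $H\ge h(x')\gtrsim1/|x-x'|$. ∎

When the orbit of $c_2$ crosses $c_1$, the fold it carries is turned over. This is the mechanism proposed in [2,3], and it corresponds to the two halves of the parabola in Theorem 1. The next lemma says what must happen if the mechanism fails to produce contacts of both signs. Its proof uses the binding argument of Benedicks and Carleson [12].

**Lemma 3.** *Suppose that the path is monotone at $0$, and take a zoom with constant $Q$. After possibly exchanging the indices $1$ and $2$,*

$$h(X_1(\tau))\le C\,|Df^l(X_2(\tau))|\quad\text{whenever } |\tau|<1 \text{ and } f^l(X_2(\tau))=c_1. \tag{8}$$

*The constant $C$ depends only on $Q$ and the path.*

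*Proof.* Implied constants depend only on $Q$ and the path, and $n$ is taken large after all other choices. Write $r=r_n$ and $D_i=|Df_{t_n}^{m_i}(v_i)|$. Passing to a subsequence, we choose the indices so that $D_1\le D_2$.

The function $\sigma_i=\dot\xi_i/Df_t^{m_i}(v_i)$ has constant sign on $T_n$, and $|\sigma_i|\asymp1/(rD_i)$. The terms with $j\le k<m_i$ in the sum (6) for $v_i$ add up to $O(1/|Df_t^j(v_i)|)$. So for $j\le m_i$ and $|w\,Df_t^j(v_i)|\le\varepsilon$, formula (7) becomes

$$\frac d{dt}f_t^j(v_i+w)=Df_t^j(v_i+w)\Big[\dot w+\sigma_i+O\Big(\frac1{|Df_t^j(v_i)|}\Big)+O(j|w|)\Big]. \tag{9}$$

We also have $f_t(c_i+A)=v_i+w$, where

$$w=A^2(3c_i+A),\qquad \dot w=Df_t(c_i+A)\,\dot A+O(A^2). \tag{10}$$

Finally, suppose that the speed of a curve tends to infinity with $n$. By (6), a bounded number of iterates along which $Df$ stays away from $0$ then multiplies its velocity by $(1+o(1))Df_t^j$.

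Fix $\tau_*$ with $f^l(X_2(\tau_*))=c_1$, and put $H=|Df^l(X_2(\tau_*))|>0$. Suppose that $|Df^k(X_1(\tau_*))|\ge CH$ for some $k$, where $C\ge1$ is to be chosen. We shall find contacts of $c_2$ of both signs in $T_n$, which contradicts monotonicity.

The function $A=f_t^l(\xi_2)-c_1$ has a zero $t_*$ whose $\tau$-coordinate tends to $\tau_*$, and $|\dot A|\asymp H/r$ near it. Let $B^\pm$ be the intervals

$$\frac\gamma2\le\pm\frac{H^2D_1}{r}(t-t_*)\le\gamma .$$

On them $|A|\lesssim\gamma/(HD_1)$, so (10) gives $|\dot w|\lesssim\gamma/(rD_1)$. Fix $\gamma$ so small that $|\dot w|\le|\sigma_1|/4$. We have $D_1|w|\to0$, and for $j=m_1$ the error terms in (9) are $o(\sigma_1)$. The curve

$$z=f_t^{m_1+k}(v_1+w)=f_t^q(v_2),\qquad q=m_2+l+1+m_1+k,$$

therefore satisfies $|\dot z|\gtrsim CH/r$ and $|z(B^\pm)|\gtrsim C/(HD_1)$. The quotient $\dot z/Df_t^q(v_2)$ has the sign of

$$\sigma_1\cdot Df_t^{m_2+l}(v_2)\cdot Df_t(c_1+A).$$

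Only the last factor changes sign at $t_*$. Thus the quotient has opposite signs on $B^+$ and $B^-$.

Call a curve $z=f_t^q(v_2)$, for any $q$, *good* on a closed interval $B\subset B^\pm$ if $\dot z/Df_t^q(v_2)$ is finite and has the sign just found, and

$$|\dot z|\ge LH/r,\qquad |z(B)|\ge L/(HD_1).$$

We claim that there are $L$ and $\varepsilon_0>0$, depending only on $Q$ and the path, with the following property. Every good curve with $|z(B)|\le\varepsilon_0$ has an iterate that is good on a subinterval and has at least twice the length there.

By Lemma 2 the set $\Sigma=\{h\le20\}$ is finite and consists of preimages of critical points. Let $\rho>0$ be small. By compactness there is $\varepsilon_0\le\rho$ such that, on any interval of length at most $\varepsilon_0$ not contained in the $2\rho$-neighborhood of $\Sigma$, we have $|Df_t^j|\ge20$ for some bounded $j$ and all small $t$. This proves the claim when $z(B)$ is such an interval.

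Otherwise a bounded number of iterates takes $z$ to a curve $c_i+A$, with a new function $A$. It satisfies $|\dot A|\asymp|\dot z|$ and $d:=\max|A|\lesssim\rho$, with constants independent of $\rho$. Keep only the quarter of $A(B)$ next to an endpoint where $|A|=d$. There $|A|\ge d/2$, and

$$d\gtrsim\frac L{HD_1},\qquad |w|\asymp d^2,\qquad|\dot w|\asymp d\,|\dot z|\gtrsim\frac{L^2}{rD_1}.$$

Let $j\le m_i$ be the largest time with $|w\,Df_t^j(v_i)|\le\varepsilon$ throughout this subinterval. By (Z1) and (5), $|Df_t^j(v_i)|\gtrsim\min(d^{-2},D_i)$ and $j\lesssim\log(1/d)$. The terms other than $\dot w$ in the bracket of (9) are thus $O(1/(rD_1))+O(d)$. For large $L$ their sum is less than $|\dot w|/2$. So the sign is preserved, and the speed has been multiplied by a factor

$$\gtrsim\min(1/d,\;dD_i).$$

If $dD_i\ge L$, this factor is $\gtrsim\min(1/\rho,L)$.

If $dD_i<L$, then $|w|D_i\lesssim L^2/D_i\to0$. Hence $j=m_i$, and the new curve lies within $o(1)$ of $X_i(\tau_*)$ and has speed $\gtrsim1/r$. Apply $k$ more iterates if $i=1$, and $l$ more if $i=2$. They multiply the speed by at least $H/2$, so the total factor is $\gtrsim dD_1H\gtrsim L$.

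In both cases the length is multiplied by a comparable factor, since we kept a definite fraction of the curve. Choosing $L$ and $1/\rho$ large proves the claim.

Now choose $C$ so that the two initial curves are good. By the claim each has a good iterate of length greater than $\varepsilon_0$. By Lemma 2(i) there is a finite set of noncritical preimages of $p$ that meets the middle third of every interval of length $\varepsilon_0$ in $I$. Each curve crosses the continuation of one of these points, with speed tending to infinity. This gives a contact in $B^+$ and a contact of the opposite sign in $B^-$. ∎

Next we show that (8) is very restrictive. The passage from local self-similarity to an algebraic curve follows an idea of Inou [13]; see also [14].

**Lemma 4.** *Let $\psi$ be a real analytic diffeomorphism from an open interval $J\subset I$ into $I$, such that*

$$\sup_j|(f^j\circ\psi)'(y)|\le C_0|Df^l(y)|\quad\text{whenever } y\in J \text{ and } f^l(y)=c_1. \tag{11}$$

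*Then $f^k\circ\psi=f^l$ for some $k,l\ge0$.*

*Proof.* For $y$ as in (11), let $g_y$ be the inverse branch of $f^l$ on the $2\eta$-disc with $g_y(c_1)=y$. We consider only points $y$ near a given point of $J$, with $|Df^l(y)|$ so large that $\psi\circ g_y$ is univalent on this disc. Such points exist by Lemma 2. By (11) and Lemma 2(ii), $f^k(\psi(y))$ is critical for some $k$. Put

$$\psi_y=f^k\circ\psi\circ g_y .$$

Then $|\psi_y'(c_1)|\le C_0$. By Koebe's theorems there is a disc $\Delta$ about $c_1$, depending only on $\eta$ and $C_0$, such that $\psi_y$ maps the doubled disc $2\Delta$ univalently into the $\eta$-disc about a critical point. By the chain rule $\psi_y$ satisfies (11) on $2\Delta\cap\mathbb R$ with the same $C_0$.

Fix a real preimage $y_0\ne c_1$ of $c_1$ in $\Delta$, and put $y'=g_y(y_0)$. The three numbers $|\psi(y)-\psi(y')|$, $|(\psi\circ g_y)'(c_1)|$ and $|(\psi\circ g_{y'})'(c_1)|$ are comparable. By Lemma 2(ii) and (iii), one of $|\psi_y'(c_1)|$ and $|\psi_{y'}'(c_1)|$ is at least a constant $\beta>0$ that depends only on $f$ and $C_0$.

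Let $\mathcal R$ be the set of real univalent maps $\chi$ from $2\Delta$ into one of the two $\eta$-discs that satisfy (11) and $|\chi'(c_1)|\ge\beta$. We have shown that near every point of $J$ there are points $y$, with $g_y(2\Delta)$ arbitrarily small, for which $\psi_y\in\mathcal R$. The same argument applies to each $\chi\in\mathcal R$ in place of $\psi$.

*The set $\mathcal R$ is finite.* Let $\chi,\tilde\chi\in\mathcal R$ be distinct, and suppose that $s=\sup_\Delta|\chi-\tilde\chi|$ is small. Their derivatives are bounded below on $\Delta$. So for real $y\in\Delta$ with $f^l(y)=c_1$, both $\chi(y)$ and $\tilde\chi(y)$ have height $\lesssim|Df^l(y)|$. By Lemma 2(iii) they are equal when $|Df^l(y)|$ is less than a small constant times $1/s$.

There are $\gtrsim s^{-\nu}$ such points $y$, for some $\nu>0$. To see this, take two real inverse branches that map $\Delta$ to disjoint subsets of $\Delta$. Their compositions of length $N$ send $c_1$ to $2^N$ distinct points, at which $|Df^l|$ grows at most exponentially in $N$.

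Thus the bounded holomorphic function $\chi-\tilde\chi$ on $2\Delta$ has $\gtrsim s^{-\nu}$ zeros in $\Delta$. The Blaschke factor of each zero has modulus at most $4/5$ on $\Delta$. Hence $s\lesssim(4/5)^{\mathrm{const}\cdot s^{-\nu}}$, which bounds $s$ from below. So $\mathcal R$ is a uniformly separated normal family, and it is finite.

Draw an arrow from $\chi$ to $\chi_y$ whenever $\chi_y\in\mathcal R$ and $g_y(2\Delta)\subset\Delta$. Every vertex has two outgoing arrows for which the sets $g_y(2\Delta)$ are disjoint. Starting from some $\psi_y$, we can reach a vertex $\chi$ in a strongly connected component that no arrow leaves. Both arrows from $\chi$ then extend to closed paths. This gives

$$\chi=f^{k_j}\circ\chi\circ g_j,\qquad j=1,2,$$

where $g_j:2\Delta\to\Delta$ is an inverse branch of some $f^{l_j}$ and the two images are disjoint. The $g_j$ have distinct attracting fixed points $x_j$, and comparing multipliers gives $k_j\ge1$.

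*The graph of $\chi$ is algebraic.* The irreducible germs of analytic curves in $\mathbb C^2$, with injective parametrizations as charts, form a disjoint union of Riemann surfaces. Let $S$ be the component that contains the graph of $\chi$. The commuting finite maps $F_j=(f^{l_j},f^{k_j})$ act on germs holomorphically and with finite fibers. Each $F_j$ fixes the germ at $(x_j,\chi(x_j))$, so it maps $S$ to itself, and this fixed point is repelling. Hence $S$ is not hyperbolic. The two coordinates are nonconstant holomorphic functions on $S$, so $S$ is $\mathbb C$ or $\mathbb C^*$.

On $\mathbb C$ the $F_j$ are polynomials. They are not both affine, because commuting affine expansions have the same fixed point. On $\mathbb C^*$ they are monomials with exponents of modulus at least $2$. In either case one of the $F_j$, or its square, is a map $F=(f^l,f^k)$ that is conjugate to $\zeta\mapsto\zeta^e$ near each end of $S$, with $e\ge2$.

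Let $G$ be the Green function of $f$, and let $\varphi$ be either coordinate. Then $G\circ\varphi\circ F$ is a positive constant times $G\circ\varphi$. Near an end, $G\circ\varphi$ is therefore invariant under multiplication of $\zeta$ by all roots of unity of order $e^N$. By continuity it depends only on $|\zeta|$. If $\varphi$ had an essential singularity at this end, Picard's theorem would give circles tending to the end on which $G\circ\varphi=0$. Then $\varphi$ would be uniformly bounded on these circles, and hence between them, which is absurd.

So both coordinates are rational functions on $S$, and comparing degrees gives $3^l=e=3^k$. The graph of $\chi$ thus lies in an irreducible algebraic curve invariant under $(f^l,f^l)$.

Since $ab\ne0$, the map $f$ is not conjugate to $x^3$ or to plus or minus a Chebyshev polynomial. By the theorem of Medvedev and Scanlon [15], the curve is then $y=g(x)$ or $x=g(y)$, where $g$ is a polynomial commuting with an iterate of $f$. Thus $g\circ f$ has the same Julia set as $f$.

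If a Julia set is neither a circle nor a segment, all polynomials that have it are iterates of a single polynomial, followed by rotational symmetries of the set [16]. Here the degree is prime, and $ab\neq0$ excludes such symmetries [17]. Hence $g=f^j$ for some $j\ge0$. Since $\chi$ is obtained from $\psi$ by composing with an iterate on the left and an inverse branch on the right, the required identity holds on a subinterval of $J$. By analyticity it holds on $J$. ∎

*Proof of Theorem 2.* Suppose that the path is monotone. In case (a) assume that no function (3) vanishes identically, and in case (b) that none vanishes at $0$ together with its derivative. We derive a contradiction.

Take $r_n\to0$, with $t_n=2r_n$ in case (a) and $t_n=0$ in case (b). The function $u_i$ vanishes to a finite order $\nu_i$, which is $1$ in case (b). Let $m_i$ be the first time with

$$|Df_{t_n}^{m_i}(z_i)|\max_{T_n}|u_i|\ge\varepsilon/(2M).$$

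Then $m_i=O(\log(1/r_n))$. Lemma 1 applies to $v_i=z_i+u_i$ along a subsequence, with $U$ a nonzero multiple of $(2+\tau)^{\nu_i}$ in case (a) and of $\tau$ in case (b). This gives a zoom. By Lemma 3, the map $\psi=X_1\circ X_2^{-1}$ satisfies (11) for a suitable numbering. By Lemma 4,

$$f^{k_1}\circ X_1=f^{k_2}\circ X_2=:Y$$

for some $k_1,k_2$. Both curves $Y_i=f_t^{m_i+k_i}(v_i)$ converge to $Y$ in $C^1$ as functions of $\tau$.

We now find a hyperbolic set $K$ and parameters $s_n\in T_n$ with three properties.

1. The $\tau$-coordinates of $s_n$ tend to an interior point $\tau_0$ with $Y'(\tau_0)\ne0$ and $X_i(\tau_0)\in K$.
2. We have $Y_2(s_n)=\hat z_n(s_n)$, where $\hat z_n$ is the continuation of a point of $K$.
3. The difference $e_n=Y_1(s_n)-Y_2(s_n)$ is not zero.

In case (a), by Lemma 2(i) we can increase $k_1$ and $k_2$ equally so that $Y(\tau_0)=p$ and $Y'(\tau_0)\ne0$ at some interior $\tau_0$. The same lemma gives a homoclinic orbit of $p$ without critical points. Let $K$ be the union of this orbit and the orbits of the $X_i(\tau_0)$. The point $p$ is not isolated in $K$. For large $n$, the curve $Y_2$ therefore meets the continuation of $K$ at infinitely many parameters in any fixed neighborhood of $\tau_0$. Only finitely many of them are zeros of $Y_1-Y_2$, because up to sign this is one of the analytic functions (3). We choose $s_n$ among the others.

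In case (b), take $K=P$ and $s_n=0$. Only the third property needs proof. If $e_n=0$ for infinitely many $n$, then for these $n$

$$\dot Y_i(0)-\dot{\hat z}_n(0)=Df^{m_i+k_i}(v_i)\,\dot u_i(0),$$

and the ratio of these two numbers tends to $1$. Consider the ratios $Df^{j_1}(v_1)/Df^{j_2}(v_2)$ over all pairs with $f^{j_1}(v_1)=f^{j_2}(v_2)$. They are all equal if the critical orbits are infinite. Otherwise they differ by powers of the multiplier of the cycle on which the orbits land. In both cases they have no accumulation point in $\mathbb R\setminus\{0\}$. So the ratio above is eventually $1$, and $Y_1-Y_2$ vanishes at $0$ together with its derivative. This was excluded.

We magnify again, about $s_n$. Fix $0<\theta<\varepsilon/(4M)$, where $\varepsilon$ now belongs to $K$. Let $m$ be the first time at which $\Lambda_n=Df_{s_n}^m(\hat z_n)$ satisfies $|\Lambda_ne_n|\ge\theta$, and put

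$$r_n'=\frac{\varepsilon}{4|\Lambda_n\dot Y_2(s_n)|}.$$

Since $e_n\to0$, we have $r_n'/r_n\asymp1/|\Lambda_n|\to0$ and $mr_n'\to0$. Write $t=s_n+r_n'\tau$. Along a subsequence we get, in $C^1$,

$$\Lambda_n(Y_2-\hat z_n)\to\pm\varepsilon\tau/4,\qquad\Lambda_n(Y_1-\hat z_n)\to\theta'\pm\varepsilon\tau/4,$$

where $\theta\le|\theta'|\le M\theta$. Lemma 1 gives a new zoom, with times $m_i+k_i+m$ and limits

$$\tilde X_2=\Phi(\pm\varepsilon\tau/4),\qquad\tilde X_1=\Phi(\theta'\pm\varepsilon\tau/4).$$

Its constant does not depend on $\theta$. Indeed, the first $m_i$ iterates are controlled by the old zoom, the next $k_i$ converge to the orbit of $X_i(\tau_0)$, and the last $m$ are controlled by Lemma 1.

The image of each $\tilde X_i$ has length at least $\varepsilon/4$. By Lemma 2 its interior contains preimages of both critical points, with heights bounded independently of $\theta$. Whichever numbering Lemma 3 selects, we obtain a value of $\tau$ at which both $\tilde X_1(\tau)$ and $\tilde X_2(\tau)$ have heights bounded independently of $\theta$. But

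$$0<|\tilde X_1(\tau)-\tilde X_2(\tau)|\le2M\theta .$$

For small $\theta$ this contradicts Lemma 2(iii). This proves (b) and the "only if" part of (a).

The converse is essentially contained in [7]. At any parameter where both critical values lie in a hyperbolic set, form the functions $u_i$ of that parameter, and let $\omega_i=du_i$ there. The quotient (4) is the value of $\omega_i$ on the velocity of the path. When both critical orbits are finite, the positive transversality theorem of [7] says that $\omega_1\wedge\omega_2$ is a positive multiple of $dv_1\wedge dv_2$.

The same holds when the orbits are not finite, provided $\omega_1\wedge\omega_2\ne0$. By shadowing we can replace the $z_i$ by preperiodic points whose continuations are $C^1$-close. The new lines cross nearby, with the same orientation, at a parameter with finite critical orbits.

Let the path lie in $E=0$, where $E=u_1$ or $E=R_{mn}$. The case $E=u_2$ is symmetric. At the node, and at any nearby contact of $c_2$, we have respectively

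$$dE=\omega_1\qquad\text{or}\qquad dE=Df^m(v_1)\,\omega_1-Df^n(v_2)\,\omega_2 .$$

So $dE\ne0$ near the node, and $dE\wedge\omega_2$ has the same sign at all these contacts. The velocity is a continuous nonzero vector in the kernel of $dE$. Hence $\omega_2$ takes the same sign on it at all contacts of $c_2$. On a collision curve the same reasoning applies to $c_1$. On the line $u_1=0$ the point $c_1$ has no contacts near $0$, because a continuation that meets $p(t)$ coincides with it. The path is therefore monotone. ∎

The list of exceptional curves resembles the one in the work of Baker and DeMarco [18] on algebraic curves that contain infinitely many critically finite maps. Here the path is not assumed to be algebraic, and monotonicity takes the place of their arithmetic hypothesis. Theorem 2 does not cover nodes on the axis $b=0$, where the symmetry $x\mapsto-x$ gives a further relation, or parameters where (N1) fails. In particular it does not settle the conjecture of [2,3] for recurrent critical points.

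To summarize, the model equation of [1] is an exact normal form at every singular point of the cubic family. At every chaotic node off the symmetry axis, the monotone analytic curves are exactly the two bifurcation lines and the collision curves. Along any other analytic curve a single critical point creates and destroys homoclinic orbits infinitely often.

---

[1] K. T. Hansen, Bifurcations of homoclinic orbits in bimodal maps, arXiv:chao-dyn/9410010 (1994).

[2] S. P. Dawson, C. Grebogi, J. A. Yorke, I. Kan and H. Koçak, Phys. Lett. A **162**, 249 (1992).

[3] S. P. Dawson, C. Grebogi and H. Koçak, Phys. Rev. E **48**, 1676 (1993).

[4] I. Kan, H. Koçak and J. A. Yorke, Ann. of Math. **136**, 219 (1992).

[5] K. T. Hansen, Critical remarks on the antimonotonicity theorem, note at chaosbook.org/projects/KTHansen.

[6] J. Milnor and C. Tresser, Commun. Math. Phys. **209**, 123 (2000).

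[7] G. Levin, W. Shen and S. van Strien, Positive transversality via transfer operators and holomorphic motions with applications to monotonicity for interval maps, arXiv:1902.06732; Main Theorem, Section 8 and Appendix C.

[8] G. Levin, W. Shen and S. van Strien, Transversality for critical relations of families of rational maps: an elementary proof, Springer Proc. Math. Stat. **285**, 201 (2019).

[9] S. van Strien, Fund. Math. **163**, 39 (2000).

[10] W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993), Chapter III.

[11] Tan Lei, Commun. Math. Phys. **134**, 587 (1990).

[12] M. Benedicks and L. Carleson, Ann. of Math. **122**, 1 (1985).

[13] H. Inou, Trans. Amer. Math. Soc. **363**, 331 (2011).

[14] R. Dujardin, C. Favre and T. Gauthier, arXiv:2201.04116; Z. Ji and J. Xie, arXiv:2302.02562.

[15] A. Medvedev and T. Scanlon, Ann. of Math. **179**, 81 (2014); see also F. Pakovich, arXiv:1505.06351.

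[16] W. Schmidt and N. Steinmetz, Bull. London Math. Soc. **27**, 239 (1995).

[17] A. F. Beardon, Bull. London Math. Soc. **22**, 576 (1990).

[18] M. Baker and L. DeMarco, Forum Math. Pi **1**, e3 (2013).
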